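\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\prcat}{\mathtt{PRCatSpec}}
\DeclareMathOperator{\cone}{\mathtt{Cone}}

\title{Short proofs for primitive recursive categoricity spectra of functional structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Bazhenov, Koh and Ng on primitive recursive categoricity spectra. The spectrum of a punctual injection structure with an infinite orbit is the cone predicted by its computable categoricity, but this fails for some injection structure whose orbits are all finite. Every non-zero c.e.~Turing degree contains a function that is low for punctual isomorphism, and also a function whose PR-degree is a degree of punctual categoricity. The counterexample needs one family of requirements, and the other proofs need none.
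\end{abstract}

\maketitle

\section{Introduction}

Computable structure theory measures a structure by the information needed to find isomorphisms between its computable copies. When a least Turing degree suffices, it is the \emph{degree of categoricity} of the structure \cite{fkm10}. At the other extreme are the degrees that are \emph{low for isomorphism}, which are of no help for any pair of copies \cite{fs14}.

Both notions make sense when unbounded search is forbidden. Following Kalimullin, Melnikov and Ng \cite{kmn17}, a structure is \emph{punctual} if its domain is $\omega$ and its operations and relations are uniformly primitive recursive; see \cite{bdkmn19} for a survey. Categoricity spectra of punctual structures were studied in \cite{km21,bk21}. Bazhenov, Koh and Ng determined them for many equivalence structures, linear orders, Boolean algebras and trees in \cite{bkn-b}, and treated functional structures in \cite{bkn}. The present article reproves the theorems of \cite{bkn}.

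\subsection{Preliminaries}

We write $f\leq_{PR}g$ if $f=\Psi^{g}$ for a primitive recursive scheme $\Psi$. The resulting degrees of total functions are the \emph{PR-degrees} \cite{km21}.

\begin{definition}[\cite{bk21}]
For punctual $A$, a PR-degree $\mathbf d$ belongs to $\prcat(A)$ if every punctual $B\cong A$ admits an isomorphism $h:A\to B$ with $h,h^{-1}\leq_{PR}\mathbf d$. It belongs to $\cone(\Delta^0_n)$ if it lies above every total $\Delta^0_n$ function.
\end{definition}

Since the inverse of a $\Delta^0_n$ bijection is $\Delta^0_n$, we have the following.

\begin{fact}\label{fact:cone}
If a punctual structure $A$ is $\Delta^0_n$-categorical, then $\cone(\Delta^0_n)\subseteq\prcat(A)$.
\end{fact}

An isomorphism is \emph{punctual} if it and its inverse are primitive recursive, and $A$ is \emph{punctually categorical} if it is punctually isomorphic to all its punctual copies. A least element of some $\prcat(A)$ is a \emph{degree of punctual categoricity}. A function $f$ is \emph{low for punctual isomorphism} if two punctual structures are punctually isomorphic whenever there is an isomorphism $h$ between them with $h,h^{-1}\leq_{PR}f$.

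Fix effective lists $(\Psi_e)$ of the primitive recursive schemes and $(f_i)$ of the unary primitive recursive functions. Each $f_i$ is computed in primitive recursive time. We use Cantor's pairing function, which is increasing in both arguments and satisfies $\langle x,y\rangle\geq x,y$. The \emph{period} of $b$ under $f$ is the least $p\geq1$ with $f^p(b)=b$, or $\infty$ if there is none.

We also allow as a domain any primitive recursive set containing the range of a primitive recursive injection. This is harmless, because the increasing enumeration of such a set and its inverse are primitive recursive.

\medskip

Theorems \ref{thm:cones}, \ref{thm:path}, \ref{thm:low} and \ref{thm:deg} below imply all the results announced in \cite{bkn}, whose proofs are the only earlier ones we know of. In Section \ref{sec:inj}, two explicit ways of altering a standard copy replace the stage constructions of \cite{bkn}. In Section \ref{sec:path}, we separate the structure from its oracle, which in \cite{bkn} are built together. The oracle then comes from a general upper bound lemma. In Section \ref{sec:deg}, the permitting argument of \cite{bkn} is replaced by an observation about hyperimmune sets, and the construction with components, tails and switches is replaced by a structure given by formulas.

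Apart from textbook computability theory, we use only the classification of injection structures in \cite{chr14} and Dekker's theorem on hypersimple sets.

\section{Injection Structures}\label{sec:inj}

An \emph{injection structure} is a set with one injective unary operation. Its orbits are finite cycles, $\omega$-chains and $\zeta$-chains. Cenzer, Harizanov and Remmel classified these structures by categoricity.

\begin{theorem}[{\cite[Corollaries 2.5, 3.3 and Theorem 3.6]{chr14}}]\label{thm:chr}
A computable injection structure is $\Delta^0_1$-categorical iff it has finitely many infinite orbits. It is $\Delta^0_2$-categorical iff it has finitely many $\omega$-chains or finitely many $\zeta$-chains. It is always $\Delta^0_3$-categorical. The same statements hold for relative categoricity.
\end{theorem}

The next theorem contains Theorems 2.2--2.4 of \cite{bkn}. For $n=1$, it drops their hypothesis that there are infinitely many finite orbits. As in \cite{bkn}, we code settling times into sparse families of chains. Inserting finite segments far along a chain is the familiar way to make bad copies of the successor structure (see \cite{kmn17,bdkmn19}).

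\begin{theorem}\label{thm:cones}
Let $A$ be a punctual injection structure with an infinite orbit, and let $n\in\{1,2,3\}$ be least such that $A$ is $\Delta^0_n$-categorical. Then $\prcat(A)=\cone(\Delta^0_n)$.
\end{theorem}

\begin{proof}
Let $\mathbf d\in\prcat(A)$. By composition, between any two punctual copies of $A$ there is an isomorphism $h\leq_{PR}\mathbf d$. By Fact \ref{fact:cone} and Theorem \ref{thm:chr}, it suffices to show that $\mathbf d$ lies above
\begin{enumerate}[label=(\roman*)]
\item every computable function;
\item every $\Delta^0_2$ function, if $A$ has infinitely many infinite orbits;
\item every $\Delta^0_3$ function, if $A$ has infinitely many chains of each type.
\end{enumerate}

\emph{The standard copy:} Put $I_\omega=\omega$ and $I_\zeta=\mathbb Z$. A \emph{$\tau$-line} is a set $\{i\}\times I_\tau$ with the operation $(i,j)\mapsto(i,j+1)$. Let $A^*$ be the disjoint union of the right number of lines of each type, indexed by initial segments of $\omega$, and the set
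\[
\{(a,p): a\text{ has finite period }p\text{ in }A\},\qquad (a,p)\mapsto(f_A(a),p).
\]
This is a punctual copy of $A$.

\medskip
\emph{Splicing:} For a partial computable $\varphi$, let $k(i)=\langle i,s\rangle$ if $\varphi(i)$ halts in exactly $s$ steps. To form $M_\tau(\varphi)$, take a $\tau$-line for each $i\in\omega$ and one more $\tau$-chain $(z_t)_{t\in I_\tau}$. Whenever $k(i)=t$, discard the points $(i,j)$ with $|j|>t$, and insert the remaining finite segment of line $i$ between $z_t$ and $z_{t+1}$.

The function $k$ is injective, has a primitive recursive graph, and satisfies $k(i)\geq i$. Hence the domain and operation of $M_\tau(\varphi)$ are primitive recursive. Its orbits are the $\tau$-chain through $z_0$ and the lines $i\notin\operatorname{dom}\varphi$.

\medskip
\emph{Proof of (i):} Let $g$ be total computable. Then $M_\tau(g)$ is a single $\tau$-chain, on which $(i,0)$ lies more than $k(i)$ steps after $z_0$. Obtain $B$ by substituting it for one line of $A^*$ of the same type, and take an isomorphism $h:B\to A^*$ below $\mathbf d$. The points $h(z_0)$ and $h(i,0)$ lie on one line. The difference of their second coordinates bounds the running time of $g(i)$, so $g\leq_{PR}h$.

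\medskip
\emph{Encoding a limit:} Suppose $g(x)=\lim_sG(x,s)$. Let $m(x)$ be the least $s$ such that $G(y,t)=G(y,s)$ for all $y\leq x$ and $t\geq s$. The set $S=\{\langle x,m(x)\rangle:x\in\omega\}$ is infinite, coinfinite and $\Pi^0_1$ relative to $G$. Among any $x+1$ elements of $S$, one has first coordinate at least $x$. Since $m$ is nondecreasing,
\begin{equation}\label{eq:limit}
g(x)=G(x,s)\quad\text{whenever $s$ bounds $x+1$ distinct elements of }S.
\end{equation}

\emph{Proof of (ii):} For a $\Delta^0_2$ function $g$, take $G$ primitive recursive and $\varphi$ with domain $\omega\setminus S$. Choose $\tau$ so that $A$ has infinitely many $\tau$-chains. Obtain $B$ by substituting $M_\tau(\varphi)$ for all the $\tau$-lines of $A^*$, and take an isomorphism $h:A^*\to B$ below $\mathbf d$. Apply $h$ to points on $x+2$ distinct $\tau$-lines. At least $x+1$ of the images lie on distinct lines with indices in $S$, so \eqref{eq:limit} gives $g\leq_{PR}h$.

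\medskip
\emph{Proof of (iii):} For a $\Delta^0_3$ function $g$, take $G$ to be $\Delta^0_2$. By (ii), $G\leq_{PR}\mathbf d$. Now $S$ is $\Pi^0_2$, so there is a primitive recursive relation $Q$ such that $i\in S$ iff $Q(i,t)$ holds for infinitely many $t$. Let
\[
L_i=\{(i,j):j\geq0\}\cup\{(i,-t-1):Q(i,t)\},
\]
and send each point to the next point of $L_i$ in the order of second coordinates. This operation is primitive recursive. The orbit $L_i$ is a $\zeta$-chain if $i\in S$ and an $\omega$-chain otherwise.

Obtain $B$ by substituting $\bigcup_iL_i$ for all the lines of $A^*$, and take an isomorphism $h:A^*\to B$ below $\mathbf d$. The images of points on $x+1$ distinct $\zeta$-lines give $x+1$ distinct elements of $S$. By \eqref{eq:limit}, $g\leq_{PR}G\oplus h\leq_{PR}\mathbf d$. Theorem \ref{thm:cones} is proved.
\end{proof}

\section{A pathological injection structure}\label{sec:path}

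The following is Theorem 3.1 of \cite{bkn}, together with the additional properties sought in its proof there.

\begin{theorem}\label{thm:path}
Let $g$ be computable but not primitive recursive. There is a punctual injection structure $A$, computably categorical but not punctually categorical, and a $\Delta^0_2$ function $d$ with $\deg_{PR}(d)\in\prcat(A)$ and $g\not\leq_{PR}d$. In particular, $\prcat(A)\nsubseteq\cone(\Delta^0_1)$.
\end{theorem}

The oracle need not take part in the construction. The next lemma, which is the upper bound argument of Kleene, Post and Spector \cite{kp54,spe56} for PR-degrees, lets us consider finitely many copies at a time.

\begin{lemma}\label{lem:upper}
Let $F_0,F_1,\dots$ be total functions such that $g$ is not primitive recursive in any finite join of them. Then there is a function $d$ with $F_k\leq_{PR}d$ for all $k$ and $g\not\leq_{PR}d$. It can be computed from $g$ and the sequence $(F_k)$.
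\end{lemma}

\begin{proof}
Before step $k$, we have defined $d$ on each column $\{\langle j,x\rangle:x\in\omega\}$ with $j<k$, where it is a finite variant of $F_j$, and at finitely many other places. Its extension $d_k$ by zeros is primitive recursive in $\bigoplus_{j<k}F_j$. So we can find $x$ with $\Psi_k^{d_k}(x)\neq g(x)$. Make $d$ agree with $d_k$ at the finitely many places queried, and fill the rest of column $k$ with the values of $F_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:path}]
We build $A$ by adding finite cycles, each on the least unused numbers. Such a structure is computably categorical by Theorem \ref{thm:chr}. Let $B_i=(\omega,f_i)$.

\medskip
\emph{The requirements:} In any of these structures, order the $p$-cycles by their least elements. An element has \emph{address} $(p,j,k)$, where $k<p$, if it lies $k$ steps after the least element of the $j$th $p$-cycle. Let $h_i$ be the partial map from $A$ to $B_i$ that matches equal addresses.

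The maps $h_i$ and $h_i^{-1}$ are partial computable, uniformly in $i$. Both are total iff $B_i\cong A$, and then $h_i$ is an isomorphism. Adding cycles to $A$ changes no address, so a value computed from a finite part of $A$ is correct.

For finite $E\subseteq\omega$, put $H_E=\bigoplus_{i\in E}(h_i\oplus h_i^{-1})$, with $H_\emptyset=0$. For each pair $e=(E,\Psi)$, coded as a number, we meet
\[
R_e:\quad\text{if $B_i\cong A$ for all $i\in E$, then }\Psi^{H_E}\neq g.
\]

\emph{Strategy for $R_e$:} We use the pressing idea of \cite{kmn17}, as does \cite{bkn}. The requirement may not add cycles of size at most its \emph{restraint} $r_e$, so it first waits for the $B_i$ to show all cycles of these sizes. It then adds cycles of each of the other existing sizes in turn. A structure $B_i$ must either follow at a primitive recursive pace or show too many cycles of some size. If all of them followed forever, $H_E$ would be primitive recursive and could not compute $g$.

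\medskip
\emph{Construction:} We describe a program that keeps a \emph{current size}, initially $1$. At every step of the program, one cycle of the current size is added to $A$. Thus $A$ is punctual however long the computations below take. Initially all requirements are unmarked and all $r_e=0$. Round $t$ has four parts.

\begin{description}
\item[Step 1] Find a \emph{fresh} size: a number above all sizes used so far that is not the period of any element tested in Step 3 of an earlier round. Only finitely many elements have been tested, and having a given finite period is decidable, so the search succeeds. Make this size current.

\item[Step 2] Find the least $e=(E,\Psi)$ such that $R_e$ is unmarked and \emph{ready}: for all $i\in E$ and $p\leq r_e$, the structure $B_i$ has at least as many elements of period $p$ below $t$ as $A$ has altogether. Such an $e$ exists, since infinitely many requirements have $E=\emptyset$. The round \emph{belongs to} $R_e$. Let $U$ be the set of sizes above $r_e$ that occur in $A$. It contains the fresh size.

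\item[Step 3] Run through $U$ cyclically, making one \emph{pass} for each $n\in U$ in turn. In a pass for $n$, let $A'$ be the part of $A$ built so far and let $y=|A'|$. Make $n$ current, \emph{test} the elements $b\leq 2y$ of each $B_i$ with $i\in E$ by computing $f_i^k(b)$ for $k\leq y$, and check the following conditions.
\begin{enumerate}[label=(\alph*)]
\item For some $i\in E$ and some $p\neq n$, possibly $\infty$, the structure $B_i$ has more elements $b\leq2y$ of period $p$ than $A'$ has elements of period $p$.
\item Within $y$ steps, and consulting only $A'$, a fixed exhaustive search finds $x$ with $\Psi^{H_E}(x){\downarrow}\neq g(x)$.
\end{enumerate}
The tests decide (a), because any period above $y$ makes (a) true. If (a) or (b) holds, go to Step 4. Otherwise begin the next pass.

\item[Step 4] Mark $R_e$. For every $e'>e$, unmark $R_{e'}$ and set $r_{e'}$ to the largest size used so far.
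\end{description}

\emph{Every round ends:} Suppose that a round belonging to $R_e$ stays in Step 3 forever. As $E$ is finite, the duration of a pass is bounded by a primitive recursive function of $y$. So the value of $y$ in the $j$th pass is at least $j$ and is bounded by a primitive recursive function of $j$. Fix $i\in E$, and recall that (a) always fails.

Let $p\notin U$. No $p$-cycles are added during the passes, so $B_i$ has at most as many elements of period $p$ as $A$ has. If $p$ occurs in $A$, then $p\leq r_e$, and readiness gives the reverse inequality. The two numbers are therefore equal and finite. In particular, all periods in $B_i$ are at most $\max U$.

Let $n\in U$. In a pass for $n$, at most $y$ of the $2y+1$ tested elements of $B_i$ have a period other than $n$, so more than $y$ have period $n$. The pass also adds an $n$-cycle to $A$. One pass in every $|U|$ is for $n$. Hence, in both structures, the $j$th $n$-cycle exists and its least element is bounded by a primitive recursive function of $j$.

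Thus the same addresses occur in $A$ and $B_i$. In each structure, the address of an element is primitive recursive because the periods are bounded. The element with a given address is found by a bounded search if its period is in $U$, and from a finite table otherwise. So $H_E$ is total and primitive recursive. Then $\Psi^{H_E}\neq g$, and (b) eventually holds, a contradiction.

\medskip
\emph{Each size occurs finitely often:} A requirement is marked at the end of its round, and only a requirement of smaller index can unmark it. By induction, each $R_e$ has finitely many rounds and each $r_e$ settles.

Call a round of $R_e$ \emph{final} if all later rounds belong to requirements of larger index. There are infinitely many final rounds: after any given time, take the last round of the least requirement that still acts. By Step 4, once the next fresh size after a final round has been found, only sizes chosen after that round are ever used. Hence $A$ has finitely many cycles of each size.

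\medskip
\emph{Each $R_e$ is satisfied:} Suppose $B_i\cong A$ for all $i\in E$. Then $R_e$ is ready in all sufficiently late rounds. These rounds belong to requirements of larger index, so $R_e$ is eventually marked for good. Its last round is therefore final.

Suppose that this round ended through (a), with witnesses $i$ and $p$, during a pass for $n$. From the start of that pass until the next fresh size was found, only $n$-cycles were added. No later fresh size equals $p$, because $p$ is the period of a tested element. So $A$ has no more elements of period $p$ than $A'$ has, whereas $B_i$ has more. This contradicts $B_i\cong A$. The round therefore ended through (b), and $R_e$ is met.

\medskip
\emph{$A$ is not punctually categorical:} Build a punctual structure $B$ by copying the cycles of $A$ in order, one at each step, with the following exceptions. For $i=0,1,\dots$ in turn, skip one cycle and go on copying until a finite computation shows that $f_i$ is not an embedding of $A$ into $B$. Then add the skipped cycle. Each wait ends, for otherwise $B$ would have fewer cycles of the skipped size than $A$, and there would be no embedding at all. So $B\cong A$, but no isomorphism from $A$ to $B$ is primitive recursive.

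\medskip
\emph{The oracle:} Let $F_i$ agree with $h_i\oplus h_i^{-1}$ below the first argument where that function is undefined, and be $0$ from there on. The sequence $(F_i)$ is computable from $\emptyset'$. If $B_i\cong A$, then $F_i=h_i\oplus h_i^{-1}$. Otherwise $F_i$ is eventually $0$, and hence primitive recursive. By the requirements, $g$ is not primitive recursive in any finite join of the $F_i$. Lemma \ref{lem:upper} now gives $d$. Theorem \ref{thm:path} is proved.
\end{proof}

\section{Degrees of punctual categoricity}\label{sec:deg}

Recall that an infinite set $X$ is \emph{hyperimmune} if there is no computable $k$ such that $X$ meets $[n,k(n))$ for every $n$. By Dekker's theorem \cite{dek54}, every non-zero c.e.~Turing degree contains a hyperimmune set. So the next result implies Theorem 4.1 of \cite{bkn}. Its proof is a standard compactness argument for $\Pi^0_1$ classes, in the spirit of the use of generic oracles in \cite{fs14}.

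\begin{theorem}\label{thm:low}
The characteristic function of every hyperimmune set is low for punctual isomorphism.
\end{theorem}

\begin{proof}
Let $X$ be hyperimmune, and let $\Psi_i^X$ be an isomorphism between punctual structures $A$ and $B$ with inverse $\Psi_j^X$. Call $Y\subseteq\omega$ \emph{good} if $\Psi_i^Y$ is an isomorphism from $A$ to $B$ with inverse $\Psi_j^Y$. The schemes are total on every oracle, so if $Y$ is not good, a finite computation shows this.

Suppose that no finite set is good. Given $n$, find such a computation for each $Y\subseteq[0,n)$, and let $k(n)$ exceed all their oracle queries. Then $k$ is computable. Since $X$ is good, it cannot agree with $X\cap[0,n)$ below $k(n)$. So $X$ meets every interval $[n,k(n))$, a contradiction. Hence some finite $Y$ is good, and $\Psi_i^Y$ is a punctual isomorphism.
\end{proof}

For degrees of punctual categoricity, all the diagonalisation we need is in the following lemma. It combines the use of cycle sizes as labels \cite{kmn17,bkn} with Post's construction of a simple set \cite{post44}.

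\begin{lemma}\label{lem:labels}
There is a nondecreasing unbounded primitive recursive function $c$, with $c(0)=1$, that has the following property. If $f$ is primitive recursive and every period under $f$ is a value of $c$, then almost every $b$ has period at most $2b$ under $f$.
\end{lemma}

\begin{proof}
Let $b_i$ be the least $b>i$ whose period under $f_i$ exceeds $2b$, if there is one. Let $N$ consist of the positive integers that are not the $f_i$-period of $b_i$ for any $i$. If $b_i$ has period $n$, then $i<b_i<n/2$. So $N$ is computable, contains $1$, and is infinite, since it omits at most half of $1,\dots,n$.

Let $c(t)$ be the largest element of $N$ enumerated within $t$ steps, or $1$ if there is none. If all periods under $f_i$ lie in $N$, then $b_i$ cannot exist.
\end{proof}

The next theorem contains Theorem 4.2 of \cite{bkn}. As there, we code entry times into an isomorphism onto a twisted copy. Here the twist just interchanges two operations.

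\begin{theorem}\label{thm:deg}
For every c.e.~set $W$, there are a function $g\equiv_TW$ and a rigid punctual structure $A$ with three unary operations such that $\prcat(A)=\{\mathbf d:g\leq_{PR}\mathbf d\}$.
\end{theorem}

\begin{proof}
Fix a primitive recursive enumeration of $W$, take $c$ from Lemma \ref{lem:labels}, and put
\[
T_n=\{t: c(t)<n,\text{ or some $x<n$ enters $W$ at stage $t$}\}.
\]
The sets $\emptyset=T_0\subseteq T_1\subseteq\cdots$ are finite, and the relation $t\in T_n$ is primitive recursive. Let $g(n)$ be least with $T_n\subseteq[0,g(n))$. Clearly $g\leq_TW$. Also, $x\in W$ iff $x$ enters $W$ before stage $g(x+1)$. Hence $g\equiv_TW$.

\medskip
\emph{The structure:} The elements of $A$ are the triples $(n,D,j)$ with $D\subseteq T_n$ and $j<c(n)$, where $D$ is given by its canonical index. We call $n$ the \emph{level} of the triple. With $v(\langle t,k\rangle)=t$, define
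\begin{align*}
C(n,D,j)&=(n,\ D,\ j+1\bmod c(n)),\\
P_0(n+1,D,j)&=(n,\ (D\setminus\{v(n)\})\cap T_n,\ 0),\\
P_1(n+1,D,j)&=(n,\ (D\cup\{v(n)\})\cap T_n,\ 0).
\end{align*}
Both $P_0$ and $P_1$ fix the \emph{root} $(0,\emptyset,0)$, the only element of level $0$. The domain is primitive recursive and contains every $(n,\emptyset,0)$, so $A$ is punctual. The level of an element is the number of applications of $P_0$ needed to reach the root, so levels are defined in any copy of $A$.

\medskip
\emph{Descending to an element:} Let $a=(n,D,j)$ and $M=\langle g(n),n\rangle+1$. Start from any element of level $\ell\geq M$. For $m=\ell-1,\dots,n$ in turn, apply $P_1$ if $v(m)\in D$ and $P_0$ otherwise. Then apply $C^j$. Call this composition $w_{a,\ell}$.

The result is always $a$. Indeed, let $t\in T_n$. At the step $m=\langle t,n\rangle\in[n,M)$, the number $t$ is put into the second coordinate if $t\in D$, and removed otherwise. Later steps preserve this, because $T_n\subseteq T_m$ for all $m\geq n$. The step $m=n$ discards everything outside $T_n$ and leaves third coordinate $0$, which $C^j$ changes to $j$.

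Consequently, for any isomorphism $h:A\to B$ and any $b\in B$ of level $\ell\geq M$,
\begin{equation}\label{eq:descent}
h(a)=w^B_{a,\ell}(b).
\end{equation}
The right side does not depend on $h$. So $h$ is unique, and $A$ is rigid.

\medskip
\emph{Computing isomorphisms from $g$:} Let $B$ be a punctual copy of $A$, and write $\ell(b)$ for the level of $b\in B$. The period of $b$ under $C^B$ is $c(\ell(b))$. By Lemma \ref{lem:labels}, almost every $b$ satisfies $c(\ell(b))\leq2b$. For such $b$ we have $\ell(b)\in T_{2b+1}$, so $\ell(b)<g(2b+1)$. A bounded search therefore shows that $\ell\leq_{PR}g$.

At most $M\cdot2^{g(M)}c(M)$ elements have level below $M$. Another bounded search thus finds $b\in B$ with $\ell(b)\geq M$, and \eqref{eq:descent} gives $h\leq_{PR}g$. Finally, $h^{-1}(b)$ is one of the triples $(\ell(b),D,j)$ with $D\subseteq[0,g(\ell(b)))$ and $j<c(\ell(b))$. Hence $h^{-1}\leq_{PR}g$ as well.

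\medskip
\emph{Computing $g$ from an isomorphism:} Let $B$ be $A$ with the operations $P_0$ and $P_1$ interchanged. This is a punctual structure, and the defining formulas show that
\[
h(n,D,j)=(n,\ T_n\setminus D,\ j)
\]
is an isomorphism from $A$ to $B$. It is the only one, so $h$ lies below every degree in $\prcat(A)$. Since $h(n,\emptyset,0)=(n,T_n,0)$, we have $g\leq_{PR}h$. Theorem \ref{thm:deg} is proved.
\end{proof}

\end{document}
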